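\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand\inv{^{-1}}
\newcommand\G{\Gamma}
\newcommand\g{\gamma}
\newcommand\Ca{\mathbb C}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\re}{Re}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{defn}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Three lines and local rigidity]{The three lines theorem, property $(T)$, and local rigidity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fisher and Margulis proved that isometric actions of discrete groups
with property $(T)$ on compact manifolds are locally rigid, both in the
smooth category and, with an arbitrarily small loss of regularity, in
the $C^k$ category for $k>1$. We give a short proof of the full
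statement.

The conjugacy is found by averaging over a random walk on the group.
Property $(T)$ is applied only to unitary representations. Hadamard's
three lines theorem carries the resulting estimate to the one
non-unitary representation that we need.
\end{abstract}

\maketitle

\section{\bf Introduction}

Our purpose is to give a short proof of the following result of Fisher
and Margulis \cite[Theorem 1.1]{FM}.

\begin{theorem}
\label{theorem:main} Suppose that $\G$ is a discrete group with property
$(T)$ and that $\rho$ is a smooth action of $\G$ on a compact smooth
manifold $X$ preserving a Riemannian metric. Then $\rho$ is
$C^{\infty,\infty}$ locally rigid, and it is $C^{k,k-\kappa}$ locally
rigid whenever $k>1$ and $\kappa>0$.
\end{theorem}

The terminology is that of \cite{FM}. The space $\Hom(\G,\Diff^k(X))$
carries the topology of pointwise convergence on $\G$.

\begin{defn}
Let $r\leq k\leq\infty$. The action $\rho$ is {\em $C^{k,r}$ locally
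rigid} if, for each neighborhood $\mathcal N$ of the identity in
$\Diff^r(X)$, there is a neighborhood $U$ of $\rho$ in
$\Hom(\G,\Diff^k(X))$ such that every $\rho'\in U$ is conjugate to
$\rho$ by an element of $\mathcal N$.
\end{defn}

\noindent{\bf Remark:} As in \cite{FM}, manifolds have no boundary. The
orders $k$ and $r$ need not be integers, and for fractional orders we
use H\"older classes.

\medskip

The problem goes back to Zimmer, who found invariant metrics for
ergodic, volume preserving perturbations of isometric actions \cite{Z}.
Benveniste proved the smooth case of Theorem \ref{theorem:main} for
cocompact lattices of higher rank \cite{Be}. The proof in \cite{FM} has
three main parts: a fixed point theorem for almost isometric actions on
Hilbert spaces, proved with ultralimits; a version for $L^p$ Sobolev
spaces, which reduces the loss of derivatives to $\kappa$; and an
infinite sequence of changes of coordinates, modelled on KAM theory, for
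the smooth case. Fisher later gave a second proof of the smooth case
using Hamilton's implicit function theorem \cite{F}. The proof below
uses none of these tools.

We now outline the argument. Following \cite{FM}, we embed $X$ in a
Euclidean space $V$ so that $\rho$ extends to an orthogonal
representation $\sigma$. Let $p$ be the nearest point projection to $X$,
and let $\mu$ be the lazy simple random walk on $\G$. In every
regularity class the conjugacy is the same map,
\begin{equation}
\label{equation:formula}
\psi=p\circ\lim_{n\to\infty}u_n,\qquad
u_n=\sum_{\g\in\G}\mu^{*n}(\g)\,\sigma(\g)\circ\rho'(\g)\inv .
\end{equation}

The difficulty in proving convergence is that $\rho'$ need not preserve
the volume, so the representation $f\mapsto\sigma(\g)\circ
f\circ\rho'(\g)\inv$ on $L^2$ need not be unitary. We multiply it by the
$z$-th power of the Jacobian, for complex $z$. On the line $\re
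z=\frac12$ this gives unitary representations, and property $(T)$ gives
exponential decay. On the line $\re z=-\frac12$ there is a trivial bound
of slow exponential growth. The three lines theorem then gives
exponential decay at $z=0$, so $u_n$ converges exponentially fast in
$L^2$.

The $C^k$ norms of $u_n$ grow at a small exponential rate, which is
controlled by first derivatives alone. Interpolation therefore gives
convergence in $C^{k-\kappa}$. Finally, once $\psi$ is known to be a
$C^1$ conjugacy, the first derivatives of $\rho'(\G)$ are bounded. For
smooth $\rho'$ the same estimate then gives convergence in every $C^r$.

Apart from the definition of property $(T)$ and textbook facts, we use
two classical calculus inequalities for H\"older norms,
(\ref{equation:convexity}) and (\ref{equation:composition}) below. The
foliated theorem and the general fixed point theorems of \cite{FM} are
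separate results, which we neither use nor reprove.

\medskip
\noindent{\bf Plan of the paper:} In section \ref{section:defs} we state
a convergence theorem for $u_n$ and deduce Theorem \ref{theorem:main}
from it. Section \ref{section:T} contains the three lines argument. In
section \ref{section:derivatives} we estimate derivatives and prove the
convergence theorem. Appendix \ref{appendix:remarks} records the sources
of the ideas used.

\section{\bf Definitions and statement of the convergence theorem}
\label{section:defs}

Let $\G$, $X$ and $\rho$ be as in Theorem \ref{theorem:main}, and let
$d=\dim X$. By property $(T)$ there are a finite, non-empty, symmetric
generating set $K$ and a number $0<c\leq1$ such that
\begin{equation}
\label{equation:kazhdan}
\max_{s\in K}\|\tau(s)v-v\|\geq c\|v\|
\end{equation}
for every unitary representation $\tau$ of $\G$ and every vector $v$
orthogonal to the invariant vectors \cite[Section 1.3]{BHV}. We write
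$|\g|$ for the word length defined by $K$ and put
$$\lambda=1-\frac{c^2}{4|K|},\qquad
\mu=\frac12\,\delta_{1}+\frac1{2|K|}\sum_{s\in K}\delta_s .$$
For a representation $\tau$, we write $\tau(\mu)=\sum_\g\mu(\g)\tau(\g)$.

\medskip
\noindent{\bf On constants:} The letter $C$ denotes a positive constant
which may change from line to line. It may always depend on $\G$, $K$,
$c$, $X$, $\rho$ and the choices made in subsection
\ref{subsection:model}. Any further dependence is displayed, as in
$C(r,k)$.

\subsection{\bf A linear model for $\rho$}
\label{subsection:model}

The following is a case of the theorem of Mostow and Palais
\cite{Mo,P}. We include the usual proof.

\begin{lemma}
There are a finite dimensional Euclidean space $V$, a homomorphism
$\sigma:\G\to O(V)$ and a smooth embedding $\iota:X\to V$ with
$\iota\circ\rho(\g)=\sigma(\g)\circ\iota$ for all $\g$.
\end{lemma}

\begin{proof}
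Let $E$ be the span of the real eigenfunctions of the Laplacian with
eigenvalue at most $\Lambda$. It is finite dimensional, and $\G$ acts on
it orthogonally for the $L^2$ inner product. The eigenfunction expansion
of a smooth function converges in $C^1$, and embeddings form a $C^1$
open set. So for large $\Lambda$ some embedding of $X$ in a Euclidean
space has all its coordinates in $E$. The evaluation map from $X$ to
$V=E^*$ is then an equivariant embedding.
\end{proof}

We identify $X$ with $\iota(X)$ and use the induced Riemannian metric,
which is $\rho$ invariant, and its volume measure $m$. For small $t>0$
the nearest point projection $p:W\to X$ is defined and smooth on the
$t$-neighborhood $W$ of $X$ in $V$. Since $\sigma$ is orthogonal, $W$ is
invariant and $p\circ\sigma(\g)=\rho(\g)\circ p$.

Fix a closed ball $B\supset W$ centered at $0$, and a smooth function
$\chi:V\to[0,1]$ which is supported in $W$ and equals $1$ on $X$. A map
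$f:X\to V$ extends to $B$ as $\tilde f=\chi\cdot(f\circ p)$. We define
$\|f\|_r$ to be the usual $C^r$ norm of $\tilde f$ on $B$. This is
equivalent to the $C^r$ norm defined by charts, and it does not change
when $f$ is replaced by $\sigma(\g)\circ f$. Also $\|f\|_0=\sup_X|f|$.
Maps from $X$ to itself are regarded as maps to $V$.

\subsection{\bf Convergence of the averages}

Let $\rho'$ be an action of $\G$ on $X$ by $C^1$ diffeomorphisms. We
define a representation on maps $f:X\to V$, and a positive continuous
function on $X$, by
$$\pi(\g)f=\sigma(\g)\circ f\circ\rho'(\g)\inv,\qquad
J_\g=\big|\det D\big(\rho'(\g)\inv\big)\big| .$$
The maps in (\ref{equation:formula}) are $u_n=\pi(\mu)^n\iota$. We also
put
$$\eta=\max_{s\in K}\|\rho'(s)-\rho(s)\|_0,\qquad
R_k(n)=\max_{|\g|\leq n}\|\rho'(\g)\|_k ,$$
the latter when $\rho'$ is $C^k$. We will consider two conditions on
$\rho'$:
\begin{align}
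\label{equation:jacobian}
\lambda^{1/2}\leq J_s&\leq\lambda^{-1/2}&&\text{for all } s\in K,\\
\label{equation:growth}
\|\rho'(\g)\|_1&\leq Me^{\varepsilon|\g|}&&\text{for all } \g\in\G .
\end{align}

\begin{theorem}
\label{theorem:averages} Given $1\leq r<k<\infty$, there are
$\varepsilon=\varepsilon(r,k)>0$ and $a=a(r,k)\in(0,1)$ with the
following property. If $\rho'$ is a $C^k$ action satisfying
(\ref{equation:jacobian}), and satisfying (\ref{equation:growth}) for
some $M\geq1$, then $u_n$ converges in $C^r$ to a map $u:X\to V$, and
\begin{enumerate}
\item $\sigma(\g)\circ u=u\circ\rho'(\g)$ for all $\g\in\G$,
\item $\|u-\iota\|_r\leq C(r,k,M)\,\eta^{a/2}R_k(1)^{1-a}$.
\end{enumerate}
\end{theorem}

It is important that $\varepsilon$ does not depend on $M$, and that the
sequence $u_n$ does not depend on $r$ or $k$.

\begin{proof}[Proof of Theorem \ref{theorem:main} from Theorem
\ref{theorem:averages}]
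Fix $1\leq r<k<\infty$ and let $\varepsilon=\varepsilon(r,k)$. If
$\rho'$ is close enough to $\rho$ in $C^1$, then
(\ref{equation:jacobian}) holds and $\|D\rho'(s)\|\leq e^\varepsilon$ at
every point for $s\in K$. By the chain rule, (\ref{equation:growth})
then holds with a constant $M$ independent of $\rho'$.

As $\rho'\to\rho$ in $C^k$, we have $\eta\to0$ while $R_k(1)$ stays
bounded. Hence $u\to\iota$ in $C^r$. Since $p$ is smooth, $\psi=p\circ
u$ is eventually defined and tends to $\Id$ in $C^r$. A $C^r$ map which
is $C^1$ close to the identity is a $C^r$ diffeomorphism. Both $u$ and
$p$ are equivariant, so
$$\rho(\g)\circ\psi=\psi\circ\rho'(\g)\qquad\text{for all }\g\in\G .$$
Taking $r=\max(1,k-\kappa)$ proves $C^{k,k-\kappa}$ local rigidity.

Now let $\rho'$ be a $C^\infty$ action. By the case $r=1$, $k=2$, if
$\rho'$ is close enough to $\rho$ in $C^2$, then
(\ref{equation:jacobian}) holds and $\psi$ is a $C^1$ conjugacy. The
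maps $\rho'(\g)=\psi\inv\circ\rho(\g)\circ\psi$ are then bounded in
$C^1$, uniformly in $\g$. So (\ref{equation:growth}) holds for {\em
every} $\varepsilon>0$, with $M$ depending on $\rho'$. Theorem
\ref{theorem:averages} therefore applies to every pair $(r,r+1)$, and
shows that $u$ is $C^\infty$. Thus $\psi$ is a $C^\infty$
diffeomorphism. By the first part of the proof, $\psi\to\Id$ in each
$C^r$ as $\rho'\to\rho$ in $C^\infty$. This proves $C^{\infty,\infty}$
local rigidity.
\end{proof}

\noindent{\bf Remark:} The last paragraph works with any $k>1$ in place
of $2$, and for actions of finite regularity. So there is a single $C^k$
neighborhood of $\rho$ in which every $C^l$ action, $k\leq l\leq\infty$,
is conjugate to $\rho$ by a map of class $C^r$ for all $r<l$.

\section{\bf Property $(T)$ and convergence in $L^2$}
\label{section:T}

We begin with the standard spectral gap estimate.

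\begin{lemma}
\label{lemma:gap} For every unitary representation $\tau$ of $\G$, every
$s\in K$ and every $n\geq0$, we have
$\|(\tau(s)-1)\tau(\mu)^n\|\leq2\lambda^n$.
\end{lemma}

\begin{proof}
The operator in question vanishes on invariant vectors, so we may
restrict to their orthogonal complement. There $\tau(\mu)$ is
self-adjoint, and by (\ref{equation:kazhdan}) the quantity
$$\langle(1-\tau(\mu))v,v\rangle=\frac1{4|K|}\sum_{s'\in K}\|\tau(s')v-v\|^2$$
lies between $(1-\lambda)\|v\|^2$ and $\|v\|^2$. Hence
$0\leq\tau(\mu)\leq\lambda$.
\end{proof}

We use the three lines theorem in the following form \cite[Theorem
12.8]{R}. If an entire function $\varphi$ is bounded on the strip $|\re
z|\leq\frac12$, and $|\varphi|\leq b_\pm$ on the lines $\re
z=\pm\frac12$, then $|\varphi(0)|\leq(b_+b_-)^{1/2}$. The next
proposition is the key step of the paper.

\begin{proposition}
\label{proposition:threelines} Let $\rho'$ be a $C^1$ action satisfying
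(\ref{equation:jacobian}). Then for $s\in K$ and $n\geq0$, the operator
norm on $L^2(X,m;V)$ satisfies
$$\|(\pi(s)-1)\pi(\mu)^n\|\leq2\lambda^{(n-1)/4}.$$
\end{proposition}

\begin{proof}
For $z\in\Ca$ define operators on $L^2(X,m;V\otimes\Ca)$ by
$$\pi_z(\g)f=J_\g^{\,z}\cdot\pi(\g)f .$$
The chain rule gives $J_{\g\g'}=J_\g\cdot(J_{\g'}\circ\rho'(\g)\inv)$,
so each $\pi_z$ is a representation of $\G$. We have
$$\|\pi_z(\g)f\|_{L^2}^2=\int_X J_\g^{\,2\re z-1}\,
\big|f\circ\rho'(\g)\inv\big|^2J_\g\,dm ,$$
and the same integral without the factor $J_\g^{\,2\re z-1}$ equals
$\|f\|_{L^2}^2$ by change of variables. So $\pi_z$ is unitary when $\re
z=\frac12$. Moreover (\ref{equation:jacobian}) gives
$\|\pi_z(s')\|\leq\lambda^{-1/2}$ for all $s'\in K$ when $|\re
z|\leq\frac12$.

Fix unit vectors $f$ and $g$, and let
$$\varphi(z)=\big\langle(\pi_z(s)-1)\pi_z(\mu)^nf,\,g\big\rangle .$$
This is a finite linear combination of integrals $\int J_\g^{\,z}h\,dm$,
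with $h$ integrable and $\log J_\g$ bounded, so it is entire. On the
whole strip $|\re z|\leq\frac12$ we have
$|\varphi|\leq2\lambda^{-(n+1)/2}$. On the line $\re z=\frac12$, Lemma
\ref{lemma:gap} gives $|\varphi|\leq2\lambda^n$. Therefore
$$|\varphi(0)|\leq\big(2\lambda^n\cdot2\lambda^{-(n+1)/2}\big)^{1/2}
=2\lambda^{(n-1)/4}.$$
Since $\pi_0$ is the complexification of $\pi$, this proves the
proposition.
\end{proof}

\section{\bf Estimates on derivatives and proof of Theorem \ref{theorem:averages}}
\label{section:derivatives}

We need the convexity of H\"older norms and the usual bound for a
composition. For $k\geq1$, $0\leq r\leq k$, and $C^k$ maps $f:X\to V$
and $g:X\to X$, these read
\begin{gather}
\label{equation:convexity}
\|f\|_r\leq C(r,k)\,\|f\|_0^{1-r/k}\,\|f\|_k^{r/k},\\
\label{equation:composition}
\|f\circ g\|_k\leq C(k)\big(\|f\|_k\|g\|_1^k+\|f\|_1\|g\|_k+\|f\|_0\big).
\end{gather}
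For maps defined on the ball $B$, they are Theorems A.5 and A.8 of
\cite{Ho}. They pass to $X$ because $\tilde g(B)\subset B$ and $f\circ
g$ is the restriction of $\tilde f\circ\tilde g$ to $X$.

\begin{lemma}
\label{lemma:interpolation} Let $1\leq r<k$ and
$a=\frac2{d+2}\left(1-\frac rk\right)$. Then every $C^k$ map $f:X\to V$
satisfies
$$\|f\|_r\leq C(r,k)\,\|f\|_{L^2}^a\,\|f\|_k^{1-a}.$$
\end{lemma}

\begin{proof}
We may assume $f\neq0$. Around a point where $|f|$ is largest, we have
$|f|\geq\frac12\|f\|_0$ on a ball in $X$ of radius
$C\inv\|f\|_0/\|f\|_1$. Since $\|f\|_0\leq\|f\|_1$, this ball has volume
at least $C\inv(\|f\|_0/\|f\|_1)^d$. Hence
$$\|f\|_0^{d+2}\leq C\|f\|_{L^2}^2\|f\|_1^d\leq C\|f\|_{L^2}^2\|f\|_k^d .$$
Now substitute in (\ref{equation:convexity}).
\end{proof}

\begin{lemma}
\label{lemma:growth} Let $k\geq1$, $M\geq1$ and $\varepsilon>0$. If
$\rho'$ is a $C^k$ action satisfying (\ref{equation:growth}), then for
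all $n\geq1$,
$$R_k(n)\leq C(k,M,\varepsilon)\,e^{3k\varepsilon n}R_k(1).$$
\end{lemma}

\begin{proof}
An element of length at most $2n$ is a product of two elements of length
at most $n$. So (\ref{equation:composition}) and (\ref{equation:growth})
give
$$R_k(2n)\leq Ae^{k\varepsilon n}R_k(n)$$
for some $A=A(k,M)\geq1$. By induction, $R_k(2^j)\leq
A^je^{k\varepsilon2^j}R_k(1)$. Choosing $j$ with $n\leq2^j<2n$, we
obtain
$$R_k(n)\leq(2n)^{\log_2A}\,e^{2k\varepsilon n}R_k(1).$$
The polynomial factor is at most $C(k,M,\varepsilon)e^{k\varepsilon n}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:averages}]
Let $a$ be as in Lemma \ref{lemma:interpolation}, and choose
$\varepsilon>0$ so that
$$\beta=\lambda^{a/8}e^{3k\varepsilon}<1 .$$
We estimate the differences
$$w_n=u_{n+1}-u_n=\frac1{2|K|}\sum_{s\in K}(\pi(s)-1)\pi(\mu)^n\iota .$$
Proposition \ref{proposition:threelines} gives $\|w_n\|_{L^2}\leq
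C\lambda^{n/4}$. We also have $\|w_n\|_0\leq\eta$. Indeed,
$w_n=\pi(\mu)^nw_0$, the operator $\pi(\mu)$ does not increase the
supremum norm, and
$\pi(s)\iota-\iota=\sigma(s)\circ(\rho'(s\inv)-\rho(s\inv))$. The
geometric mean of the two bounds is
$$\|w_n\|_{L^2}\leq C\eta^{1/2}\lambda^{n/8}.$$

By (\ref{equation:formula}), $u_n$ is a convex combination of maps
$\sigma(\g)\circ\rho'(\g\inv)$ with $|\g|\leq n$. So Lemma
\ref{lemma:growth} gives
$$\|w_n\|_k\leq2R_k(n+1)\leq C(r,k,M)\,e^{3k\varepsilon n}R_k(1).$$
Lemma \ref{lemma:interpolation} now yields
$$\|w_n\|_r\leq C(r,k,M)\,\eta^{a/2}R_k(1)^{1-a}\,\beta^n .$$
Summing over $n$ shows that $u_n$ converges in $C^r$ to a map $u$. Since
$u_0=\iota$, it also proves conclusion $(2)$.

Finally, $\|\pi(s)u_n-u_n\|_{L^2}\to0$ for each $s\in K$, by Proposition
\ref{proposition:threelines}. As $u_n\to u$ uniformly and $u$ is
continuous, $\pi(s)u=u$ everywhere. Since $K$ generates $\G$, this is
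conclusion $(1)$.
\end{proof}

\appendix
\section{Historical remarks and sources of the ideas}
\label{appendix:remarks}

\subsection{What is taken from Fisher and Margulis}
The plan of averaging an equivariant embedding and projecting back to
$X$ is that of \cite[Section 5.1]{FM}. The idea of playing exponential
convergence in a weak norm against slow growth in a strong norm appears
in \cite[Section 6]{FM}, where it is one step of the iteration for the
smooth case. Lemma \ref{lemma:growth} is a variant of their estimate on
compositions \cite[Lemma 6.4]{FM}. Here we interpolate starting from
$L^2$ itself, which makes Sobolev spaces and the $L^p$ theory
unnecessary.

\subsection{The $L^2$ estimate}
Up to the values of the constants, Proposition
\ref{proposition:threelines} is a special case of \cite[Theorem
2.1]{FM}. De la Salle has since placed that theorem in a general theory
of Kazhdan projections and their stability \cite{dlS}. We have not found
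the direct proof given here in the literature, but its ingredients are
old. The unitary representation on half-densities was used by Seydoux
\cite{Se} and by Katok, Lewis and Zimmer \cite{KLZ} to find invariant
measures for perturbed actions of groups with property $(T)$. Applying
the three lines theorem to an analytic family of operators is Stein's
method \cite{St}, and Kunze and Stein applied it to analytic families of
representations \cite{KS}. Complex interpolation of the underlying
Banach space is also a familiar tool in strengthenings of property
$(T)$, see for example \cite{O}.

\subsection{The smooth case}
Slow growth of derivatives and exponentially convergent averages are
used by Brown, Fisher and Hurtado to construct invariant metrics from
strong property $(T)$ \cite{BFH}. Closer to our last step, Lee and
Miller adapt the averaging argument of \cite{FM} to pass from a
continuous invariant metric to a smooth one for groups with property
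$(T)$ \cite[Section 7.1]{LM}. We apply this principle to the conjugacy
itself, and this replaces the KAM type iteration of \cite{FM}.

\end{document}
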